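\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}
\title[Generalized Flow-Box without resolution]{Generalized Flow-Box property without resolution of singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belotto da Silva and Panazzolo proved that a singular foliation which is analytically quasi-transverse to a sub-variety has the generalized Flow-Box property. Their argument rests on a resolution of singularities adapted to the foliation. We prove the same theorem with no resolution result: a failure of the property is witnessed by one analytic arc, and blowing up the leaf through the origin of this arc lowers an order of vanishing. For vector-fields, no blowing-up is needed at all.
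\end{abstract}

\maketitle

\section{Introduction}
\noindent
By the Flow-Box Theorem, an orbit which leaves a transverse section needs a definite amount of time to come back to it. Belotto da Silva and Panazzolo \cite{BP} took this consequence as a definition, which makes sense when both the foliation and the section are singular, and established it under a hypothesis called analytic quasi-transversality. The aim of this note is a simpler proof of their theorem, in its full generality.

Throughout, $M$ is an analytic manifold over $\K=\R$ or $\mathbb{C}$, and $X\subset M$ is a possibly singular analytic sub-variety. We describe the results for vector-fields first, and then for general foliations.

\subsection{Vector-fields}
Consider an analytic vector-field $\partial$, with zero set $\Sing(\partial)$ and orbits $\varphi_q(t)$, where $\varphi_q(0)=q$. The \emph{generalized Flow-Box property} asks for a $\delta>0$, locally uniform on $X$, such that $\varphi_q(t)\notin X$ whenever $q\in X\setminus\Sing(\partial)$ and $0<|t|<\delta$. One calls $(M,\partial,X)$ \emph{geometrically quasi-transverse} when $\partial$ is nowhere tangent to $X\setminus \Sing(\partial)$.

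\begin{theorem}[{\cite[Theorems 1.5 and 1.7]{BP}}]\label{th:introV}
\leavevmode
\begin{itemize}
\item[(a)] A geometrically quasi-transverse triple has the generalized Flow-Box property if the ideal of $X$ satisfies $\partial^2(\cI_X)\subset\cI_X+\partial(\cI_X)$, or if $X$ is a smooth curve or a smooth hypersurface.
\item[(b)] In each dimension $\geq4$, the property fails for some geometrically quasi-transverse triple with $X$ smooth.
\end{itemize}
\end{theorem}
\noindent
Part (a) is contained in Theorem \ref{th:V}. Subsection \ref{ssec:ex} gives a polynomial example for (b).

\subsection{Involutive singular distributions}
Now let $\theta$ be a coherent sheaf of vector-fields, stable under the Lie bracket. Time is replaced by the sub-Riemannian distance attached to local generators of $\theta$. The generalized Flow-Box property then says that, below a locally uniform radius, the balls centered on $X$ are topological balls and meet $X$ at their center only (Definition \ref{def:FB}). Analytic quasi-transversality means that geometric quasi-transversality and the second order condition of Theorem \ref{th:introV} hold, and persist under certain blowings-up and reductions of the leaf dimension (Definition \ref{def:AQT}).

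\begin{theorem}[{\cite[Theorems 4.13 and 1.11]{BP}}]\label{th:introF}
Analytic quasi-transversality implies the generalized Flow-Box property. In particular, the property holds for geometrically quasi-transverse triples $(M,\theta,X)$ in which $X$ is a smooth curve.
\end{theorem}
\noindent
The first assertion is the main theorem of \cite{BP}. It is stated precisely as Theorem \ref{th:main}.

\subsection{Structure and notations}
Section \ref{sec:back} collects background material. Section \ref{sec:V} treats vector-fields and is not needed for the main theorem, which is proved in section \ref{sec:F}. Beyond ordinary differential equations, that proof uses four classical facts: the existence of leaves, the curve selection lemma, the Gauss lemma and Brouwer's fixed point theorem.

As in \cite{BP}, a \emph{foliated ideal sheaf} $(M,\theta,\cI,E)$ consists of $M$ and $\theta$ as above, a coherent ideal sheaf $\cI$, and a simple normal crossing divisor $E$ to which $\theta$ is tangent. A triple $(M,\theta,X)$ corresponds to $\cI=\cI_X$ and $E=\emptyset$. We do not need $\cI$ to be reduced. We write:
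\begin{itemize}
\item $X=V(\cI)$, and $T_qX=\bigcap_{f\in\cI_q}\ker df(q)$ for its Zariski tangent space;
\item $L_q\subset T_qM$ for the space of values of $\theta$ at $q$, and $Z(\theta)=\{q;\ L_q=0\}$;
\item $\theta[\cI]$ for the ideal generated by all $\xi(f)$ with $\xi\in\theta$ and $f\in\cI$, and $\cJ=\cI+\theta[\cI]$.
\end{itemize}
The foliated ideal sheaf is \emph{geometrically quasi-transverse} if $L_q\cap T_qX=0$ for all $q\in X\setminus E$. Since $L_q\subset T_qX$ on $V(\cJ)$, this implies
\begin{equation}\label{eq:gqt}
V(\cJ)\subset E\cup Z(\theta).
\end{equation}
The second order condition reads $\theta^2[\cI]\subset\cI+\theta[\cI]$ or, equivalently,
\begin{equation}\label{eq:aqt}
\theta[\cJ]\subset\cJ.
\end{equation}

\subsection{Origin of the problem and of the ideas}
The subject comes from a question of J.-F. Mattei on local slices for group actions, related to his work \cite{Mat}. The proof in \cite{BP} removes $V(\cJ)$ altogether by a sequence of blowings-up with invariant centers. The existence of this sequence \cite[Proposition 2.4]{BP} is the deep step; it depends on functorial resolution of singularities \cite{BM} and on its foliated version \cite{Bel}. We only move one arc off $V(\cJ)$. The center is then explicit, and termination is the decrease of an integer.

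Following an arc through successive blowings-up is a familiar device, used for instance for the Nash multiplicity sequences of Lejeune-Jalabert and Hickel (see \cite{BEP}). The splitting and projection in Case I of our main proof are taken from \cite[Propositions 4.3 and 4.9]{BP}, and are proved again here.

In \cite{BP}, the statement on the topology of balls is carried through the induction by passing between equivalent metrics. Equivalence of metrics does not by itself preserve the topology of balls, so we prove this statement directly; it turns out to hold for every $\theta$ (Proposition \ref{prop:balls}). The closest results are Street's uniform Frobenius theorem \cite{Str}, which gives charts of uniform size on the leaves together with estimates on the pulled-back generators, and the bound of Antonini, De Philippis and Gigli \cite{ADG} on the injectivity radius of Lie manifolds. As in \cite{ADG} and \cite{Deb}, the key fact is that periodic orbits cannot have small periods \cite{Yor}. We borrow these ideas but do not rely on any of these results.

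\section{Background: leaves, arcs and blowings-up}\label{sec:back}

By Nagano's theorem \cite{Nag}, $M$ is partitioned into connected immersed analytic sub-manifolds, the \emph{leaves}, whose tangent space at each point $q$ is $L_q$. A small neighbourhood of $p$ in its leaf is a closed sub-manifold of a neighbourhood of $p$ in $M$. We call it the \emph{local leaf} at $p$. We also use the following classical consequence of the Weierstrass and Puiseux theorems.

\begin{lemma}[Curve selection, see \cite{Loj}]\label{lem:csl}
Let $S\subset\R^n$ be defined, near a point $z$ of its closure, by finitely many real analytic equations and strict inequalities. Then there is a real analytic germ $\gamma:(\R,0)\to(\R^n,z)$ with $\gamma(s)\in S$ for small $s>0$.
\end{lemma}

Let $\cC\subset X$ be a closed sub-manifold of $M$ of positive codimension, having normal crossings with $E$, and to which $\theta$ is tangent. The blowing-up $\sigma:\wt M\to M$ with center $\cC$ and exceptional divisor $F$ is called a \emph{$\theta$-invariant blowing-up of order one}. Vector-fields tangent to $\cC$ lift to analytic vector-fields tangent to $F$, so we get a foliated ideal sheaf on $\wt M$:
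\[
\wt\theta=\sigma^*\theta,\qquad \wt\cI=\cI_F^{-1}\cdot\sigma^*\cI,\qquad \wt E=\sigma^{-1}(E)\cup F.
\]
The next lemma supplies the only centers that we need.

\begin{lemma}\label{lem:leaf}
Assume \eqref{eq:aqt} and let $p\in V(\cJ)$. Then the local leaf $\cC$ at $p$ lies in $V(\cJ)\subset X$ and has normal crossings with $E$.
\end{lemma}
\begin{proof}
If $h\in\cJ_p$, all iterated derivatives of $h$ along $\theta$ belong to $\cJ_p$, and so vanish at $p$. Since $\theta$ spans the tangent bundle of $\cC$, the Taylor series of $h|_\cC$ is zero. Thus $\cC\subset V(\cJ)$. By the same argument, the coordinates which define the components of $E$ through $p$ vanish on $\cC$. They can therefore be completed to a coordinate system in which $\cC$ is a coordinate subspace.
\end{proof}

\section{The Flow-Box property for vector-fields}\label{sec:V}

We say that $X$ is \emph{in good position} if, near each point of $X$, there are coordinates in which $\cI$ is generated by some of the coordinates and $E$ is defined by a (possibly empty) product of other ones.

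\begin{lemma}\label{lem:good}
Let $(M,\theta,\cI,E)$ be geometrically quasi-transverse, with $X$ in good position. Then \eqref{eq:aqt} holds if $X$ is a curve. It also holds if $\K=\mathbb{C}$, $X$ is a hypersurface and $\theta$ is locally generated by one vector-field.
\end{lemma}
\begin{proof}
In both cases $\cJ=\cI+(a)$ locally, where $a$ is a function of the coordinates of $X$. We must show that $\xi(a)\in\cI+(a)$ for $\xi\in\theta$, and we may suppose $a\neq0$. By the Leibniz rule, it suffices to show that $\xi(b)\in\cI+(b)$ for each irreducible factor $b$ of $a$. By \eqref{eq:gqt}, the irreducible germ $X\cap\{b=0\}$ lies in $Z(\theta)$ or in a component $\{x_i=0\}$ of $E$; in the second case we can take $b=x_i$. Either way $\xi(b)$ vanishes on $X\cap\{b=0\}$. We conclude by the Nullstellensatz or, for a curve, because $b$ is a coordinate on $X$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{BP}}]\label{th:V}
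Let $(M,\theta,\cI,E)$ be geometrically quasi-transverse, with $\theta$ generated near $p\in X$ by a vector-field $\partial$. Suppose that \eqref{eq:aqt} holds, or that $X$ is a curve or a hypersurface in good position. Then there are a neighbourhood $W$ of $p$ and $\delta>0$ such that $\varphi_q(t)\notin X$ for all $q\in (X\cap W)\setminus(E\cup\Sing(\partial))$ and $0<|t|<\delta$.
\end{theorem}
\begin{proof}
Let $q\in X\setminus(E\cup\Sing(\partial))$ be close to $p$. By Lemma \ref{lem:good}, there are only two cases.

\medskip\noindent
\emph{Case I: condition \eqref{eq:aqt} holds.} If $f$ is a column of generators of $\cI$, then $\partial^2f=Af+B\,\partial f$ for analytic matrices $A$ and $B$. Hence $h(t)=f(\varphi_q(t))$ solves a linear equation $h''=Ah+Bh'$ whose coefficients are bounded independently of $q$. We have $h(0)=0$, and $h'(0)\neq0$ by \eqref{eq:gqt}. For small $|t|$, Gronwall's inequality gives $|h''(t)|\leq C|h'(0)|$, with $C$ independent of $q$. Therefore
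\[
|h(t)-t\,h'(0)|\leq C|t|^2|h'(0)|,
\]
and $h(t)\neq0$ when moreover $0<|t|<1/C$.

\medskip\noindent
\emph{Case II: $\K=\R$ and $X=\{y=0\}$ is in good position.} Work in a convex chart adapted to $X$ and $E$, on which $\partial$ has Lipschitz constant $\Lambda$. Suppose that the orbit of $q$ first returns to $X$, forwards or backwards, at $q'=\varphi_q(t)$, with $|t|$ small and $2\Lambda|t|<1$. Then $|q'-q|\leq2|t||\partial(q)|$, so that
\[
|\partial(z)-\partial(q)|\leq 2\Lambda|t||\partial(q)|<|\partial(q)|\qquad\text{for } z\in[q,q'].
\]
The segment $[q,q']\subset X$ thus avoids $\Sing(\partial)$. It also avoids $E$, a union of hyperplanes which the orbit cannot meet. By \eqref{eq:gqt}, $\partial(y)$ has no zero on the segment, and so has the same sign at $q$ and $q'$. But the derivative of $y\circ\varphi_q$ has opposite signs at consecutive simple zeros, a contradiction.
\end{proof}

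\subsection{Proof of Theorem \ref{th:introV}(b)}\label{ssec:ex}
On $\K^4$, with coordinates $(x,y,z,w)$, take
\[
\partial=x\,\partial_y,\qquad X=\{z=y^2,\ w=y^3-x^4y\}.
\]
A tangency with $x\neq0$ would require $2y=3y^2-x^4=0$, which is impossible. However, the flow takes $(s,-s^2,s^4,0)\in X$ to $(s,s^2,s^4,0)\in X$ in time $2s$. For higher dimensions, multiply $\K^4$ and $X$ by $\K^n$. \qed

\section{The Flow-Box property for singular foliations}\label{sec:F}

\subsection{Sub-Riemannian balls}
Let $\partial_1,\ldots,\partial_r$ generate $\theta$ on a small coordinate neighbourhood $\Omega$ of a point $p$. For $u\in\K^r$, put $\partial_u=\sum u_i\partial_i$ and $\Phi_xu=\partial_u(x)$. In the \emph{sub-Riemannian metric} $g$ defined by these generators, the norm of a vector of $L_x$ is the least Euclidean norm of its preimages under $\Phi_x$. The distance $d_g(q,q')$ is thus the infimum of $\int_0^1|u(t)|\,dt$ over all paths from $q$ to $q'$ which solve $\dot x=\Phi_xu(t)$ for an integrable function $u$, called the \emph{control}. On each leaf, $g$ is a Riemannian metric with dual norm $\lambda\mapsto|\Phi_x^*\lambda|$, and $d_g$ is its distance. Distinct leaves are at infinite distance.

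Let $B^g_\eta(q)$ be the open $d_g$-ball of radius $\eta$ about $q$. Let $N_q=(\ker\Phi_q)^\perp$, which $\Phi_q$ maps isometrically onto $L_q$, and let $N_q(\eta)=\{a\in N_q;\ |a|<\eta\}$.

\begin{proposition}\label{prop:balls}
There are a neighbourhood $W$ of $p$, a number $\delta>0$ and a real analytic map $(q,a)\mapsto\psi_q(a)\in\Omega$, defined for $q\in W$ and $a\in\K^r$ with $|a|<\delta$, such that:
\begin{itemize}
\item[(i)] $d_g(q,\psi_q(a))\to0$ as $(q,a)\to(p,0)$;
\item[(ii)] $\psi_q$ maps $N_q(\eta)$ homeomorphically onto $B_\eta^g(q)$, for all $q\in W$ and $0<\eta<\delta$.
\end{itemize}
\end{proposition}
\begin{proof}
We may assume $\K=\R$: in the complex case, the $2r$ real vector-fields underlying $\partial_j$ and $\sqrt{-1}\,\partial_j$ generate an involutive sheaf and define the same metric. By involutivity,
\[
[\partial_u,\partial_w](x)=\Phi_x\,c(x,u)\,w\qquad(u,w\in\R^r),
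\]
for a matrix $c(x,u)$ which is analytic in $x$ and linear in $u$. Consider the system
\begin{equation}\label{eq:geo}
\dot x=\Phi_xu,\qquad \dot u=c(x,u)^{T}u,\qquad (x,u)(0)=(q,a).
\end{equation}
Its solution is constant when $a=0$. So $\psi_q(a):=x(1)$ is defined and analytic near $(p,0)$, and (i) holds.

The geodesics of the leaf $\cL$ through $q$ are given by the Hamiltonian $\frac12|u|^2$, where $u=\Phi_x^*\lambda$. Hamilton's equations yield $\dot x=\Phi_xu$ and $\dot u_j=\lambda([\partial_u,\partial_j])$, which is \eqref{eq:geo}. Hence $\psi_q|_{N_q}$ is the Riemannian exponential map of $\cL$ at $q$, once $N_q$ is identified with $L_q$. By the Gauss lemma, (ii) will follow if $\psi_q:N_q(\delta)\to\cL$ is an injective local diffeomorphism. (The topologies of $\cL$ and $M$ then agree on the compact set $\psi_q(\overline{N_q(\eta)})$.)

\medskip\noindent
\emph{Local diffeomorphism.} Let $\pi$ be the orthogonal projection onto $N_q$. Given $v\in\R^r$, solve along \eqref{eq:geo} the linear equation
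\[
\dot w=(D_au)\pi v-c(x,u)w,\qquad w(0)=v-\pi v .
\]
Both $\Phi_xw$ and $(D_ax)\pi v$ vanish at $t=0$ and satisfy $\dot\zeta=(D\partial_u)\zeta+\Phi_x(D_au)\pi v$. For the former, this follows from $[\partial_u,\partial_w]=(D\partial_w)\partial_u-(D\partial_u)\partial_w$. They are therefore equal. Writing $w(1)=A(q,a)v$, we get
\begin{equation}\label{eq:var}
D\psi_q(a)\,\pi=\Phi_{\psi_q(a)}\,A(q,a).
\end{equation}
By linearity, $A=P\pi+Q(\Id-\pi)$, where $P$ and $Q$ are continuous in $(q,a)$. Both equal $\Id$ at $a=0$, since there $u\equiv0$ and $D_au\equiv\Id$. So $A\to\Id$ as $(q,a)\to(p,0)$, although $\pi$ need not be continuous in $q$. Choose $W$ and $\delta$ so that
\begin{equation}\label{eq:small}
\|A(q,a)^{-1}-\Id\|\leq\tfrac12\quad\text{and}\quad \|D\partial_v(\psi_q(a))\|\leq\tfrac12
\end{equation}
for $q\in W$, $|a|<7\delta$ and $|v|\leq4\delta$. By \eqref{eq:var}, $\psi_q:N_q(7\delta)\to\cL$ is a submersion between manifolds of the same dimension, hence a local diffeomorphism. The pull-back of $\partial_v$ is $Y_v=\pi A^{-1}v$, and $|Y_v-v|\leq|v|/2$ for $v\in N_q$.

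\medskip\noindent
\emph{Injectivity.} Suppose $\psi_q(a)=\psi_q(b)$ with $a,b\in N_q(\delta)$. For $v\in \overline{N_q(4\delta)}$, the orbit $\alpha_v$ of $Y_v$ starting at $a$ has speed at most $6\delta$, so it stays in $N_q(7\delta)$ up to time $1$. The continuous map
\[
v\longmapsto v+b-\alpha_v(1)=(b-a)+\int_0^1\big(v-Y_v(\alpha_v(t))\big)\,dt
\]
sends $\overline{N_q(4\delta)}$ into itself. Brouwer's theorem gives a $v$ with $\alpha_v(1)=b$. Then $z=\psi_q\circ\alpha_v$ is an orbit of $\partial_v$ with $z(0)=z(1)$. Since $\dot z$ has mean zero on $[0,1]$ and $\ddot z=(D\partial_v)\dot z$, \eqref{eq:small} gives
\[
\max|\dot z|\leq\max|\ddot z|\leq\tfrac12\max|\dot z| .
\]
So $z$ is constant. As $\psi_q$ is a local diffeomorphism, $\alpha_v$ is constant too, and $a=b$.
\end{proof}

\subsection{The generalized Flow-Box property and returning arcs}

\begin{definition}[{\cite[Definition 4.6]{BP}}]\label{def:FB}
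A foliated ideal sheaf has the \emph{generalized Flow-Box property} if each $p\in X$ admits an open neighbourhood $U$, a metric $g$ on $U$ defined by generators of $\theta$, and a number $\delta>0$, such that the following holds. For all $q\in U\cap(X\setminus E)$ and $0<\eta<\delta$, the ball $B^g_\eta(q)$, taken in $U$, is homeomorphic to a Euclidean ball of dimension $\dim L_q$, and $B^g_\eta(q)\cap X=\{q\}$.
\end{definition}

\begin{definition}
A \emph{returning arc} is a real analytic germ $\gamma:(\R,0)\to X$ such that $\gamma(s)\notin E$ for small $s>0$, and
\[
d_g\big(\gamma(s),\,X\setminus\{\gamma(s)\}\big)\longrightarrow0\qquad\text{as } s\to0^+,
\]
where $g$ is defined by generators of $\theta$ on a neighbourhood of $\gamma(0)$.
\end{definition}

This notion depends neither on the neighbourhood nor on the generators. Indeed, short paths starting near $\gamma(0)$ stay near $\gamma(0)$, where any two systems of generators are combinations of each other with bounded coefficients.

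\begin{lemma}\label{lem:arc}
A foliated ideal sheaf with no returning arc has the generalized Flow-Box property.
\end{lemma}
\begin{proof}
Fix $p\in X$ and any generators of $\theta$ near $p$. Apply Proposition \ref{prop:balls} and put
\[
S=\{(q,a);\ q\in X\setminus E,\ \psi_q(a)\in X,\ \psi_q(a)\neq q\}.
\]
If $(p,0)$ were in the closure of $S$, Lemma \ref{lem:csl} would give an arc $(\gamma(s),a(s))$ in $S$ issuing from $(p,0)$, and $\gamma$ would be returning by (i). So $S$ is empty after shrinking $W$ and $\delta$. By (ii), the balls of radius $\eta<\delta$ centered on $W\cap (X\setminus E)$ are as required. Finally, take $U=W\cup(\Omega\setminus X)$. This open set contains all these balls, and $U\cap X=W\cap X$.
\end{proof}

\subsection{Analytic quasi-transversality}
Suppose that, on an open set $U$, the sheaf $\theta$ has generators $\partial_1,\ldots,\partial_r$ such that $\partial_1(\cI)$ generates the unit ideal, $[\partial_1,\partial_j]=0$ for all $j$, and $\partial_2,\ldots,\partial_r$ generate an involutive sheaf $\theta'$ of smaller leaf dimension. Then $(U,\theta',\cI|_U,E|_U)$ is called a \emph{leaf-reduction} of $(M,\theta,\cI,E)$.

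\begin{definition}[{\cite[Definition 4.10]{BP}}]\label{def:AQT}
Let $AQT$ be the largest class of geometrically quasi-transverse foliated ideal sheaves satisfying \eqref{eq:aqt} which is stable under open restrictions, $\theta$-invariant blowings-up of order one and leaf-reductions. Its members are called \emph{analytically quasi-transverse}.
\end{definition}

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 4.13]{BP}}]\label{th:main}
Every analytically quasi-transverse foliated ideal sheaf has the generalized Flow-Box property.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:introF}]
Only the assertion on curves has to be deduced. Consider the geometrically quasi-transverse foliated ideal sheaves in which $X$ is empty or a curve in good position. They satisfy \eqref{eq:aqt} by Lemma \ref{lem:good}, and their class is stable under restrictions and leaf-reductions. It is stable under blowings-up too. Locally, the center is either $X$, and then $\wt\cI$ is the unit ideal, or a point, and then $\wt\cI$ is the ideal of the strict transform of $X$, which is in good position. This class is therefore contained in $AQT$, and Theorem \ref{th:main} applies.
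\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:arc}, it suffices to show that no member of $AQT$ has a returning arc. Suppose that $(M,\theta,\cI,E)$ has one, $\gamma$. Take generators $\partial_1,\ldots,\partial_r$ of $\theta$ and $f_1,\ldots,f_k$ of $\cI$ near $p=\gamma(0)$, and set
\[
\nu=\min_{i,j}\ \ord_{s=0}\,(\partial_if_j)(\gamma(s)).
\]
For small $s>0$, the point $\gamma(s)$ is not in $E$. It is not in $Z(\theta)$ either, being at finite distance from another point. By \eqref{eq:gqt} we get $\gamma(s)\notin V(\cJ)$, so $r\geq 1$ and $\nu<\infty$. Among all members of $AQT$, returning arcs and systems of generators, choose those for which $(r,\nu)$ is lexicographically smallest. We shrink $M$ around $p$ freely.

\medskip\noindent
\emph{Case I: $\nu=0$.} We may assume that $\partial_1(y)$ is a unit for some $y\in\cI$. Dividing $\partial_1$ by this unit, and subtracting multiples of it from the other generators, we arrange that $\partial_1(y)=1$ and $\partial_j(y)=0$ for $j\geq2$. Choose coordinates $(y,z)$ in which $\partial_1=\partial/\partial y$. The fields $\partial_2,\ldots,\partial_r$ generate
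\[
\theta'=\{\xi\in\theta;\ \xi(y)=0\},
\]
which is involutive, has smaller leaf dimension, and contains each $[\partial_1,\partial_j]$. The matrix $G(y,z)$ with columns $\partial_2,\ldots,\partial_r$ therefore satisfies a linear equation $\partial G/\partial y=GB$, with $B$ analytic. Hence $G(y,z)=G(0,z)R(y,z)$, where $R$ is the invertible solution of $\partial R/\partial y=RB$, $R(0,z)=\Id$. Replacing $G$ by $G(0,z)$, we may assume that $\partial_2,\ldots,\partial_r$ do not depend on $y$. Then $(M,\theta',\cI,E)$ is a leaf-reduction, and belongs to $AQT$.

If a path $(y(t),z(t))$ with control $(u_1,\ldots,u_r)$ joins two points of $X\subset\{y=0\}$, then $(0,z(t))$ joins the same points with control $(0,u_2,\ldots,u_r)$. So $\gamma$ is a returning arc for $\theta'$, which has $r-1$ generators. This contradicts minimality.

\medskip\noindent
\emph{Case II: $\nu>0$.} Now $p\in V(\cJ)$. By Lemma \ref{lem:leaf}, the local leaf $\cC=\{x_1=\cdots=x_\ell=0\}$ at $p$ lies in $V(\cJ)$, so it does not contain $\gamma(s)$ for small $s>0$. By the same lemma, it is the center of a $\theta$-invariant blowing-up $\sigma$ of order one. The transform $(\wt M,\wt\theta,\wt\cI,\wt E)$ belongs to $AQT$.

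Say that $x_1$ has the least order along $\gamma$ among $x_1,\ldots,x_\ell$. The quotients $x_i/x_1$, $i\leq \ell$, are analytic along $\gamma$, so $\gamma$ lifts to an analytic arc $\wt\gamma$ in the chart where $F=\{x_1=0\}$. In this chart, $\wt\theta$ is generated by the lifts $\wt\partial_1,\ldots,\wt\partial_r$, and $\wt\cI$ by the functions $\wt f_j=(f_j\circ\sigma)/x_1$, which vanish along $\wt\gamma$.

Since $\cC$ is invariant, a controlled path from $\gamma(s)$ to another point of $X$ never meets $\cC$. It therefore lifts, with the same control, to a path from $\wt\gamma(s)\notin\wt E$ to another point of $V(\wt\cI)$. Thus $\wt\gamma$ is a returning arc. Finally, restricting the identity
\[
(\partial_if_j)\circ\sigma=x_1\,\wt\partial_i(\wt f_j)+\wt f_j\,\wt\partial_i(x_1)
\]
to $\wt\gamma$ kills the last term, and gives $\wt\nu=\nu-\ord_{s=0}x_1(\gamma(s))<\nu$. As $r$ is unchanged, this again contradicts minimality.
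\end{proof}

\begin{remark}
The proof gives the property for every choice of local generators of $\theta$. It also uses less than Definition \ref{def:AQT} provides: stability under blowings-up is needed only when the center is a local leaf.
\end{remark}

\begin{thebibliography}{ADG}

\bibitem[ADG]{ADG} P. Antonini, G. De Philippis and N. Gigli, \emph{The injectivity radius of Lie manifolds}, arXiv:1707.07595.

\bibitem[Bel]{Bel} A. Belotto da Silva, \emph{Global resolution of singularities subordinated to a $1$-dimensional foliation}, J. Algebra \textbf{447} (2016), 397--423.

\bibitem[BP]{BP} A. Belotto da Silva and D. Panazzolo, \emph{Generalized Flow-Box property for singular foliations}, arXiv:1711.09948.

\bibitem[BM]{BM} E. Bierstone and P. Milman, \emph{Functoriality in resolution of singularities}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 609--639.

\bibitem[BEP]{BEP} A. Bravo, S. Encinas and B. Pascual-Escudero, \emph{Nash multiplicity sequences and Hironaka's order function}, arXiv:1802.02566.

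\bibitem[Deb]{Deb} C. Debord, \emph{Longitudinal smoothness of the holonomy groupoid}, C. R. Math. Acad. Sci. Paris \textbf{351} (2013), 613--616.

\bibitem[\L oj]{Loj} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, I.H.\'E.S., 1965. See also \emph{Sur la g\'eom\'etrie semi- et sous-analytique}, Ann. Inst. Fourier \textbf{43} (1993), 1575--1595.

\bibitem[Mat]{Mat} J.-F. Mattei, \emph{Modules de feuilletages holomorphes singuliers I: \'equisingularit\'e}, Invent. Math. \textbf{103} (1991), 297--325.

\bibitem[Nag]{Nag} T. Nagano, \emph{Linear differential systems with singularities and an application to transitive Lie algebras}, J. Math. Soc. Japan \textbf{18} (1966), 398--404.

\bibitem[Str]{Str} B. Street, \emph{Multi-parameter Carnot-Carath\'eodory balls and the theorem of Frobenius}, Rev. Mat. Iberoam. \textbf{27} (2011), 645--732.

\bibitem[Yor]{Yor} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. \textbf{22} (1969), 509--512.

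\end{thebibliography}
\end{document}
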